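# How Much Work Is It to Move a Soup?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *simplex soup* is a distribution of mass over $m$ weighted segments, triangles or other simplices, which may cross and overlap freely. We give a randomized $(1+\varepsilon)$-approximation algorithm for the earth mover's distance between a soup and $n$ weighted points. In two and three dimensions it runs in $N(\varepsilon^{-1}\log N)^{O(1)}$ time, where $N=n+m$, regardless of the spread, the weights, or the shapes of the simplices. In any fixed dimension $d>3$, the leading factor becomes $N^{2-3/d}$. Earlier algorithms either take roughly $nm$ time, or assume an oracle for the mass inside a box, and simulating that oracle is as hard as Hopcroft's problem. We avoid the oracle by adapting an idea that Har-Peled and Zhou used to approximate the packedness of a curve.

## 1. Introduction

The ***earth mover's distance*** (EMD) between two distributions is the least work needed to turn one into the other, where work is mass times distance. In the *semi-discrete* case, one distribution $\nu$ is a set $P$ of $n$ weighted points, and the other distribution $\mu$ is continuous. In geometric applications $\mu$ is typically a ***soup***: a list of $m$ simplices, each with a positive mass spread uniformly over it. For example, $\mu$ may be a collection of GPS tracks and $\nu$ a set of depots, or $\mu$ a surface mesh and $\nu$ a laser scan. The simplices may have different dimensions, and they need not be fat or disjoint.

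Throughout, $N=n+m$, the dimension $d$ is fixed, and $\widetilde O(\cdot)$ hides factors polynomial in $\log N$ and $1/\varepsilon$.

**Previous work.** If both distributions are discrete, the EMD can be $(1+\varepsilon)$-approximated in near-linear time [KNP19, FL23]. For a soup and a point set, van Kreveld *et al.* [KSVV21] gave a $(1+\varepsilon)$-approximation that takes $\widetilde O(nm)$ time for segments. For triangles and higher simplices, their bound also depends on the longest edge. Agarwal *et al.* [ARSY24] handled an arbitrary continuous $\mu$ in $\widetilde O(n(1+Q))$ time, given an oracle that returns the mass of an axis-parallel box in time $Q$. For a soup, the direct implementation has $Q=O(m)$, which again gives $\widetilde O(nm)$. There are also numerical methods for the squared distance [Lév15, MMT18], which do not come with a near-linear worst-case bound.

These results leave open whether near-linear time is possible when $\mu$ is given explicitly, even for segments in the plane.

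**The Hopcroft problem.** This problem asks whether any of $n$ points lies on any of $m$ lines in the plane. For $n=m$, Erickson [Eri96] proved an $\Omega(n^{4/3})$ lower bound for partitioning algorithms. Clip the lines to long segments, and put a tiny box around each point. A box has positive mass exactly when its point is on a line. Thus, answering $n$ oracle queries solves Hopcroft's problem, even if any multiplicative error is allowed.

**The challenge.** The obvious way to avoid the oracle is to sample points from $\mu$, but this is too inaccurate. If $\mu$ is a unit segment and $P$ is evenly spaced along it, the EMD is $\Theta(1/n)$. A sample of $t$ points has error $\Theta(1/\sqrt t)$, so $n^2$ samples are needed.

**Our result.** For $d\le 3$, we $(1+\varepsilon)$-approximate the EMD between a soup and a weighted point set in $\widetilde O(N)$ time, with high probability. For $d>3$ the time is $\widetilde O(Nn^{1-3/d})$. See Theorem 5.2. The algorithm replaces the soup by a weighted point set. In three dimensions, a single point set of near-linear size can serve against all distributions with $k$ atoms at once (Corollary 5.3).

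We compute the distance, and not a transport plan for the soup. A plan that lists the destinations of each simplex may need $\Omega(nm)$ space: take $m$ copies of the segment in the example above.

**Sketch of algorithm.** We start from the idea of Har-Peled and Zhou [HZ21], who met the same barrier when approximating packedness. They register each segment in quadtree cells of its own size, and push it down to the cells for which it is long. The lists of long segments may become large. However, a large list certifies that the answer is large, and then a random sample of the list is good enough.

For the EMD, a large list certifies nothing by itself, since its segments may be nearly identical. The right quantity is the number of *essentially different* segments. Consider long segments in a unit cube in $\mathbb R^3$ that stay at distance about $\delta$ from $P$. Each passes near $\Omega(1/\delta^2)$ well-separated pairs of points, and such a pair determines the segment up to $O(\delta)$. So the segments fit in $O(n^2\delta^2)$ tubes of width $O(\delta)$. There are two cases.

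- If there are $O(n)$ tubes, we can afford to treat each tube separately.
- Otherwise $\delta\gtrsim 1/\sqrt n$, and the EMD is at least this large. Now sample $t$ whole *segments*. Every cross-section of the sample is a random point set in a plane, and such a set has error about $1/\sqrt t$. Hence $t=\widetilde O(n)$ suffices.

In both cases the list shrinks to near-linear size. We then halve the surviving segments and repeat. Other simplices are first replaced by random segments, and the same dichotomy controls the error of that step.

**Other borrowed ideas.** Merging nearby segments while halving them resembles the fast discrete Radon transform [Bra98]. Sampling within classes of equal distance from a point set comes from coreset constructions [Che09]. The quadtree bound on sampling error is classical [Dud69, AKT84], as is counting rich lines by pairs of points.

**Paper organization.** Section 2 gives the background. Section 3 decomposes simplices into segments. Section 4 proves the dichotomy and uses it to thin a list. Section 5 assembles the algorithm, and Section 6 lists what remains open.

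## 2. Preliminaries

### 2.1. Standard tools

We use the real RAM with floor, logarithm, square root and uniformly random reals. We assume $d\ge3$, as a planar input can be placed in $\mathbb R^3$. The letters $C$ and $c$ denote positive constants that depend only on $d$, and may change between occurrences.

**Lemma 2.1** ([AMN+98]). *A set $P$ of $n$ points can be preprocessed in $O(n\log n)$ time so that, given a point $z$, a value between $\operatorname{dist}(z,P)$ and $2\operatorname{dist}(z,P)$ can be computed in $O(\log n)$ time.*

**Lemma 2.2** ([FL23]). *The EMD between two weighted point sets of total size $M$ in $\mathbb R^d$ can be $(1+\varepsilon)$-approximated in $O(M\varepsilon^{-d-2}\log^5M\log\log M)$ time.*

The following is used only in the analysis.

**Definition 2.3** (greedy permutation [Gon85]). Order $P$ by repeatedly choosing the point farthest from those already chosen. Let $r_p$ be this distance when $p$ is chosen, with $r_p=\infty$ for the first point. Set $P(\rho)=\{p: r_p\ge\rho\}$. The points of $P(\rho)$ are at least $\rho$ apart, and every point of $P$ is within $\rho$ of one of them.

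### 2.2. Distance and cost

**Definition 2.4.** For a signed measure $\xi$ of total mass zero, let $\|\xi\|=\sup_\varphi\int\varphi\,d\xi$, over all $1$-Lipschitz functions $\varphi$. By Kantorovich–Rubinstein duality, the EMD between $\mu$ and $\nu$ is $\|\mu-\nu\|$. The ***cost*** of a measure $\alpha$ is
$$\operatorname{cost}(\alpha)=\operatorname{cost}_P(\alpha)=\int\operatorname{dist}(z,P)\,d\alpha(z).$$

Taking $\varphi=\operatorname{dist}(\cdot,P)$ shows that, for measures $\alpha,\beta$ of equal mass,
$$|\operatorname{cost}(\alpha)-\operatorname{cost}(\beta)|\le\|\alpha-\beta\|,\qquad\text{and so}\qquad\operatorname{cost}(\mu)\le\|\mu-\nu\|. \tag{2.1}$$
Our task is therefore to find a small discrete measure $\mu'$ with $\|\mu-\mu'\|\le\varepsilon\operatorname{cost}(\mu)$.

For $\varepsilon\in(0,1)$, and a large constant $c_1$ to be chosen last, set
$$\eta=\frac{\varepsilon}{c_1\log_2(N/\varepsilon)},\qquad L=\Big\lceil\log_2\frac N\eta\Big\rceil,\qquad \kappa=\Big(\frac n{\eta^d}\Big)^{\frac{d-3}{2d}},\qquad B=\Big\lceil\frac{\kappa^2NL^5}{\eta^{d+2}}\Big\rceil .$$
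The ***budget*** $B$ is $\widetilde O(Nn^{1-3/d})$, and $\kappa=1$ when $d=3$. We can make $\eta L/\varepsilon$ as small as we like by increasing $c_1$.

## 3. From simplices to sticks

### 3.1. Reduction to upright simplices

Write a point as $(x,y)\in\mathbb R\times\mathbb R^{d-1}$, and call $x$ its ***height***. A ***slice*** is a hyperplane of constant height. A segment is ***upright*** if $|\Delta y|\le|\Delta x|$ along it, and a simplex is upright if all its edges are.

**Lemma 3.1.** *There are $O(1)$ linear maps, each of distortion $O(1)$, such that every simplex of positive dimension is made upright by one of them.*

*Proof.* Fix $(d-1)\binom{d+1}2+1$ unit vectors, any $d$ of which are linearly independent. By compactness, there is a $c>0$ such that each nonzero vector $e$ has $|\langle u,e\rangle|<c|e|$ for at most $d-1$ of these vectors $u$. Thus some $u$ has $|\langle u,e\rangle|\ge c|e|$ for all edges $e$ of the simplex. Rotate $u$ to the $x$-axis, and stretch that axis by $1/c$. ∎

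Simplices that are points are copied to $\mu'$. The others are split into $O(1)$ soups, each discretized in its own coordinates. This changes costs and errors by constant factors only. So, until Section 5.2, all simplices are upright.

### 3.2. Sticks and threads

**Definition 3.2.** A ***stick*** of ***type*** $j\in\{0,\dots,d-1\}$ is an upright segment with a probability measure whose density, at relative position $\lambda\in[0,1]$, is proportional to $\lambda^j(1-\lambda)^{d-1-j}$.

A nonnegative affine function on $[0,1]$ is a nonnegative combination of $\lambda$ and $1-\lambda$. Hence, an upright segment whose density is a product of at most $d-1$ nonnegative affine functions is a sum of at most $d$ weighted sticks. In particular, this holds for the restriction of a stick to a subsegment.

We identify a simplex with the uniform probability measure on it. The ***profile*** of a measure is its projection to the $x$-axis.

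**Lemma 3.3.** *Given an upright simplex $\sigma$, one can generate in $O(1)$ time a random measure $\theta$, called a* ***thread*** *of $\sigma$, such that:*

1. *$\theta$ is a sum of $O(1)$ weighted sticks contained in $\sigma$;*
2. *$\theta$ always has the same profile as $\sigma$;*
3. *$\mathbb E[\theta]=\sigma$.*

*Proof.* Let $v_0,\dots,v_k$ be the vertices, with heights $x_0<\dots<x_k$. Fix $i$, and a height $x\in(x_i,x_{i+1})$. For $a\le i<b$, let $e_{ab}(x)$ be the point of the edge $v_av_b$ at height $x$.

We first recall the staircase triangulation of the slice. A point with barycentric coordinates $\lambda_0,\dots,\lambda_k$ has height $x$ exactly when the numbers $\lambda_a(x-x_a)$, for $a\le i$, have the same sum as the numbers $\lambda_b(x_b-x)$, for $b>i$. Up to a positive rescaling of the entries, writing the point as a convex combination of the $e_{ab}(x)$ means choosing a nonnegative matrix with these row and column sums. Exactly one such matrix is supported on a monotone lattice path from $(0,i+1)$ to $(i,k)$, namely the one given by the north-west corner rule. So, as $\gamma$ ranges over these paths, the $(k-1)$-simplices
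$$\Delta_\gamma(x)=\operatorname{conv}\{e_{ab}(x):(a,b)\in\gamma\}$$
triangulate the slice of $\sigma$.

Two consecutive nodes of $\gamma$ share an index $s$, and the difference of the corresponding points is $x-x_s$ times a fixed vector. Thus the volume $f_\gamma(x)$ of $\Delta_\gamma(x)$ is a constant times a product of $k-1$ affine functions that are positive on $(x_i,x_{i+1})$.

Choose convex coefficients $(\beta_{ab})_{(a,b)\in\gamma}$ uniformly at random. As $x$ varies, the point $\sum\beta_{ab}e_{ab}(x)$ traces an upright segment. For fixed $x$, it is uniform in $\Delta_\gamma(x)$. Give this segment a density proportional to $f_\gamma$, and total mass $\sigma\big(\bigcup_x\Delta_\gamma(x)\big)$. The result is a sum of at most $d$ weighted sticks, and its profile does not depend on $\beta$. By Fubini's theorem, its expectation is the restriction of $\sigma$ to $\bigcup_x\Delta_\gamma(x)$. Let $\theta$ be the sum over the $O(1)$ choices of $i$ and $\gamma$. ∎

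### 3.3. How close can an object be to the points?

**Definition 3.4.** An ***object*** $o$ is an upright simplex or a stick, viewed as a probability measure. Its mass $q(o)$ is stored separately. Its ***anchor*** is its lowest point, and its ***axis*** is the line through its lowest and highest points. Its ***length*** $\operatorname{len}(o)$ is the difference of their heights. Its ***width*** $w(o)$ is the largest distance, within a slice, from a point of $o$ to the axis.

An object has diameter at most $2\operatorname{len}(o)$, and a stick has width zero. To ***collapse*** an object is to move all its mass to its anchor.

**Lemma 3.5.** *Let $o$ be an object of length $\ell$ and width $w$.*

1. *The profile of $o$ has density at most $C/\ell$.*
2. *A ball of radius $r$ has $o$-measure at most $Cr^2/(\ell\max(r,w))$.*
3. *$\operatorname{cost}(o)\ge c\,\ell/n$.*

*Proof.* Let $\pi$ be an orthogonal projection that maps a $k$-simplex $\sigma$ onto a full-dimensional subset of $\mathbb R^j$. Let $z$ maximize the density of the projected measure. By convexity, the fiber over each point of $(z+\pi\sigma)/2$ contains a copy of the fiber over $z$, scaled by $1/2$. It follows that the density is at most $2^k/\operatorname{vol}(\pi\sigma)$.

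Projecting to the $x$-axis gives (1) for simplices, and for sticks it is immediate. This also gives (2) when $r\ge w$. For $r<w$, project to the plane spanned by the $x$-axis and the direction that realizes the width. The image contains a triangle of area $\ell w/2$, and (2) follows.

Finally, by (1), the $n$ balls of radius $c\ell/n$ around the points of $P$ contain at most half of $o$. This gives (3). ∎

**Definition 3.6.** An input simplex $\sigma$ is in ***band*** $h$ if $2^{h-1}<\operatorname{len}(\sigma)\le2^h$. Sticks made from it inherit its band. The ***floor*** of an object in band $h$ is $\rho(o)=\rho_h=2^{h-L}$.

Distances below the floor are negligible. Indeed, by Lemma 3.5 (3) and since $2^L\ge N/\eta$,
$$F:=\sum_\sigma q(\sigma)\rho(\sigma)\le Cn2^{-L}\operatorname{cost}(\mu)\le C\eta\operatorname{cost}(\mu). \tag{3.1}$$

**Definition 3.7.** A ***clearance*** of $o$ is a power of two $\delta$ such that $\rho(o)\le\delta\le16\operatorname{cost}(o)+\rho(o)$, and at least a quarter of $o$ lies within distance $\delta$ of $P$.

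**Lemma 3.8.** *A clearance can be computed in $O(L\log N)$ time, with failure probability at most $(N/\varepsilon)^{-a}$, for any desired constant $a$.*

*Proof.* Sample $O(L)$ points from $o$, query them using Lemma 2.1, and let $M$ be the median answer. By Chernoff's inequality, with the stated probability the query answer is at most $M$ on at least a quarter of $o$, and at least $M$ on at least a quarter of $o$. The latter implies $\operatorname{cost}(o)\ge M/8$. Return the least power of two that is at least $\max(M,\rho(o))$. ∎

## 4. Either the tubes are few, or the cost is large

A ***batch*** is either the set of input simplices, or a set of weighted sticks with the following properties. Each stick of band $h$ lies in an input simplex of band $h$. Its range of heights is a dyadic interval, whose length is in $(\rho_h,2^h]$ and is the same for all sticks of that band in the batch.

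The ***scale*** $\ell$ of an object is its length rounded up to a power of two. In this section we fix a batch, and assume that a valid clearance $\delta(o)$ is known for each of its objects.

### 4.1. Classes and groups

**Definition 4.1.** An object of scale $\ell$ is ***far*** if $\delta(o)>\ell/\eta$, and ***near*** otherwise. Its ***box*** is the half-open cell containing its anchor, in the grid of sidelength $\ell$. Its ***resolution*** $\omega$ is $\max(w(o),\delta(o))$, rounded up to a power of two. A ***class*** is a maximal set of near objects with the same band, box, clearance, resolution and (for sticks) type.

For a class $K$ with band $h$ and box $Q$, let $P_K$ be the set of points of $P(\rho_h)$ within distance $4\ell/\eta$ of $Q$, and let $n_K=|P_K|$. Since $\rho_h\le\delta\le\ell/\eta$, a quarter of each object of $K$ lies within distance $2\delta$ of $P_K$. In particular, $n_K\ge1$.

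**Lemma 4.2.** $\sum_Kn_K\le CNL^3\eta^{-d}$.

*Proof.* There are $O(L^2)$ classes with a given band and box. In a given band, a point is within distance $4\ell/\eta$ of $O(\eta^{-d})$ boxes. So it suffices to show that there are $O(NL)$ pairs $(p,h)$ such that $p\in P_K$ for some class $K$ of band $h$.

In such a pair, $r_p\ge2^{h-L}$, and $p$ is within distance $C2^h/\eta$ of an input simplex of band $h$. Let $C'=2C+3$. For each $p$, only $O(L)$ values of $h$ satisfy $2^{h-L}\le r_p<C'2^h/\eta$. The points with $r_p\ge C'2^h/\eta$ are at least that far apart, so at most one of them is within $C2^h/\eta$ of any one simplex of band $h$. The number of pairs is therefore $O(nL+m)$. ∎

All objects of a class have their heights in an interval $J$ of length $2\ell$ that starts at the bottom of the box. A ***tube*** of width $r$ is the set of points with height in $J$ that are within distance $r$, in their slice, of some upright line.

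Represent the axis of an object by its $y$-coordinates at the two ends of $J$. This is a point of $\mathbb R^{2d-2}$. The ***address*** of the object is the cell containing this point, in the grid of sidelength $\omega$. Objects of a class with the same address lie in a common tube of width $C\omega$, and the whole class lies in a tube of width $C\ell$.

**Lemma 4.3.** *If a class $K$ has $G$ distinct addresses, then $\min(G\omega^2,\ell^2)\le Cn_K\delta^2$.*

*Proof.* Let $c_0$ be a small constant. If $\delta\ge c_0\ell$ the claim is trivial, so assume otherwise.

Fix $o\in K$. The part of $o$ within distance $2\delta$ of $P_K$ has measure at least $1/4$. Split it by height into three portions of equal measure. By Lemma 3.5 (1), the bottom and top portions are at least $c\ell$ apart in height. By Lemma 3.5 (2), a ball of radius $2\delta$ has measure at most $C\delta^2/(\ell\omega)$. So each of these two portions is within distance $2\delta$ of at least $c\ell\omega/\delta^2$ points of $P_K$.

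For $c_0$ small enough, we obtain at least $c(\ell\omega/\delta^2)^2$ pairs of points of $P_K$ whose heights differ by at least $c\ell$. Both points of such a pair are within distance $C\omega$ of the axis of $o$. The pair therefore determines the axis over $J$ up to an error of $C\omega$, and it is counted for only $O(1)$ addresses.

Choosing one object per address, we get $G(\ell\omega/\delta^2)^2\le Cn_K^2$. Equivalently,
$$(G\omega^2)\cdot\ell^2\le C\,(n_K\delta^2)^2,$$
and the smaller of the two factors on the left is at most $Cn_K\delta^2$. ∎

**Definition 4.4.** If $G\omega^2\le\ell^2$, the ***groups*** of the class are its sets of objects with a common address. Otherwise, the whole class is one group.

By Lemma 4.3, and since $\omega\ge\delta$, a class $K$ has at most $Cn_K$ groups. Each group $g$ lies in a tube of some width $\omega_g\le C\ell$, and
$$\sum_{g\subseteq K}\omega_g^2\le Cn_K\delta^2. \tag{4.1}$$
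The algorithm can form the groups without knowing $n_K$.

### 4.2. Sampling inside a tube

If the profile of a sample is not random, then its error can be corrected slice by slice. This saves one dimension.

**Lemma 4.5.** *Consider a tube of width $\omega\le C\ell$ over an interval $J$ of length $2\ell$, and let $\rho\ge2^{-L}\ell$. Let $\theta_1,\dots,\theta_t$ be independent random sums of weighted sticks in the tube. Suppose that $\theta_i$ has mass $q_i$, and that its profile is not random and has density at most $Cq_i/\ell$. Let $\bar\theta=\sum_i\mathbb E[\theta_i]$. Then*
$$\mathbb E\Big\|\sum_i\theta_i-\bar\theta\Big\|\le CL\kappa\,\omega\sqrt{\sum_iq_i^2}+C\eta\operatorname{cost}(\bar\theta)+C\rho\sum_iq_i .$$

*Proof.* Write $\theta_i=\int_J\theta_i^x\,dx$, where $\theta_i^x$ is supported on the slice at height $x$. Its mass is not random, and is at most $Cq_i/\ell$. Hence $\xi^x=\sum_i(\theta_i^x-\mathbb E[\theta_i^x])$ has total mass zero, and the error is at most $\int_J\|\xi^x\|\,dx$.

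In each slice, enclose the tube in a $(d-1)$-dimensional cube of sidelength $2\omega$, and build a quadtree on it. A cell of sidelength $r$ is split if $r>\rho$ and the cell is within distance $r/\eta$ of $P$. The tree has $O(L)$ levels and is not random. Every point $z$ of a leaf of sidelength $r$ satisfies $r\le\rho+\eta\operatorname{dist}(z,P)$.

Move all mass to the centers of the leaves, and then pass the net mass of each cell to the center of its parent. This gives
$$\|\xi^x\|\le C\int\big(\rho+\eta\operatorname{dist}(z,P)\big)\,d|\xi^x|(z)+C\sum_{\square\ne\text{root}}r_\square\,|\xi^x(\square)|,$$
where $r_\square$ is the sidelength of $\square$. Since $\mathbb E|\xi^x|\le2\sum_i\mathbb E[\theta_i^x]$ as measures, the first term accounts for the last two terms of the lemma.

Now fix a level below the root, with sidelength $r$, and let $N_r(x)$ be its number of cells at height $x$. By independence and the Cauchy–Schwarz inequality, summing over these cells,
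$$\sum_\square\mathbb E|\xi^x(\square)|\le\sqrt{N_r(x)\sum_i\sum_\square\mathbb E\big[\theta_i^x(\square)^2\big]}\le\frac C\ell\sqrt{N_r(x)\sum_iq_i^2}. \tag{4.2}$$

Put $u=\omega/r$ and $A=n/\eta^d$. Clearly $N_r(x)\le Cu^{d-1}$. Also, the parent of each cell is within distance $2r/\eta$ of a point of $P$. One point accounts for $O(\eta^{1-d})$ cells, and only for heights in an interval of length $4r/\eta$. So the average of $N_r$ over $J$ is at most $CAr/\ell\le CA/u$. Combining the two bounds, this average is at most
$$C\,(u^{d-1})^{3/d}(A/u)^{1-3/d}=Cu^2\kappa^2 .$$
Multiply (4.2) by $r$, integrate over $J$, and apply Jensen's inequality. The level contributes at most $Cru\kappa\sqrt{\sum_iq_i^2}=C\omega\kappa\sqrt{\sum_iq_i^2}$. Summing over the $O(L)$ levels proves the lemma. ∎

### 4.3. Thinning a batch

**The algorithm.** Collapse all far objects. Summing over the near objects, let
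$$D=\sum_oq(o)\delta(o)\qquad\text{and}\qquad\tau=D/B .$$
The near objects are then replaced as follows.

- **Simplices.** Replace each simplex $\sigma$ by $\lceil q(\sigma)\delta(\sigma)/\tau\rceil$ independent threads, which share its mass equally.
- **Sticks.** Consider each group $g$, with mass $M_g$ and clearance $\delta$. Draw $\lceil M_g\delta/\tau\rceil$ of its sticks independently, with probabilities proportional to their masses. The drawn sticks share the mass $M_g$ equally, and replace the group.

**Lemma 4.6.** *Thinning a batch of $b$ objects takes $\widetilde O(b+B)$ time, and produces at most $b$ points and $O(B)$ sticks. If $\alpha$ and $\alpha'$ are the measures before and after, then*
$$\mathbb E\|\alpha-\alpha'\|\le C\eta\operatorname{cost}(\alpha)+C\sum_oq(o)\rho(o).$$

*Proof.* The number of samples is at most $D/\tau=B$, plus one for each simplex or group. There are $m\le B$ simplices, and $O(B)$ groups by Lemma 4.2. Classes and groups are found by sorting, and the time bound follows.

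Collapsing a far object has error at most $2\ell q(o)\le2\eta\,q(o)\delta(o)$. By Definition 3.7, these errors sum to within the stated bound.

Now consider a group $g$, of simplices or of sticks. Its samples are independent, they lie in its tube, and their expected sum is the measure of the group. Their profiles are not random. For threads this is Lemma 3.3, and the sticks of a class all have the same range of heights and the same type. The density condition holds by Lemma 3.5 (1). So Lemma 4.5 applies, and its last two terms, summed over all groups, are within the stated bound.

It remains to sum the first terms. Every sample has mass at most $\tau/\delta$, so $\sum_iq_i^2\le M_g\tau/\delta$ in group $g$. For a class $K$ of mass $M_K$ and clearance $\delta_K$, the Cauchy–Schwarz inequality and (4.1) give
$$\sum_{g\subseteq K}\omega_g\sqrt{M_g\tau/\delta_K}\le C\sqrt{n_K\,\tau\,M_K\delta_K}.$$
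Since $\sum_KM_K\delta_K=D$, another application of Cauchy–Schwarz bounds the sum of all first terms by
$$CL\kappa\sqrt{\tau D\sum_Kn_K}=CL\kappa D\sqrt{\frac{\sum_Kn_K}{B}}\le C\eta D,$$
using Lemma 4.2 and the choice of $B$. Finally, $D\le16\operatorname{cost}(\alpha)+\sum_oq(o)\rho(o)$. ∎

## 5. Approximating the earth mover's distance

### 5.1. The algorithm

A stick of band $h$ has ***level*** $i$ if its range of heights is a dyadic interval of length $2^{h-i}$. Before each thinning, clearances are computed afresh using Lemma 3.8.

**(A)** Thin the batch of input simplices.

**(B)** Register the resulting sticks. Cut each stick of band $h$ at its first and last heights that are multiples of $\rho_h$, and collapse the two ends. (If there is no such height, collapse the whole stick.) Split the remainder into $O(L)$ sticks with levels in $\{0,\dots,L\}$, by the usual decomposition of an interval into dyadic intervals.

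**(C)** For $i=0,\dots,L-1$, thin the batch of all sticks of level $i$, from all bands together. Cut each surviving stick in half, which yields at most $2d$ sticks of level $i+1$.

**(D)** Collapse the sticks of level $L$.

The output $\mu'$ consists of all the points created by collapsing.

### 5.2. Analysis

**Lemma 5.1.** *Given a soup $\mu$ of $m$ simplices, a set $P$ of $n$ points, and $\varepsilon\in(0,1)$, one can compute in $\widetilde O(Nn^{1-3/d})$ time a discrete measure $\mu'$ of the same mass, such that $\|\mu-\mu'\|\le\varepsilon\operatorname{cost}_P(\mu)$ with probability at least $3/4$.*

*Proof.* Consider one of the upright soups of Section 3.1, and call it $\mu$. For the analysis, stop the process just before it would use an invalid clearance.

Step (B) creates $O(BL)$ sticks, and each round of (C) creates $O(B)$ more. Thus $O(BL)$ objects are handled in total, in $\widetilde O(B)$ time. By Lemma 3.8, the probability that the process is stopped, for any of the $O(1)$ soups, is at most $1/20$. The actual algorithm aborts if it exceeds its time bound.

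Count (A), (B), (D) and each round of (C) as one step. Let $\mu_j$ be the entire measure after $j$ steps, including all points and all waiting sticks. Put $e_j=\|\mu_j-\mu\|$ and $R=\operatorname{cost}(\mu)$.

Cutting a stick does not change the measure, and the mass held by the objects of a band never increases. So $\sum_oq(o)\rho(o)\le F$ for every batch, and (B) and (D) each have error at most $2F$. By (2.1), every batch thinned in step $j+1$ has cost at most $R+e_j$. Condition on the history and on the clearances, and apply Lemma 4.6 and (3.1). We get
$$\mathbb E[e_{j+1}]\le\mathbb E[e_j]+C\eta\big(R+\mathbb E[e_j]\big).$$
After all $L+3$ steps, the expected error is at most $\big((1+C\eta)^{L+3}-1\big)R$, which is $O(\eta L)R$.

Map the $O(1)$ soups back to the original coordinates, and add their errors. For $c_1$ large enough, the total expected error is at most $\varepsilon/5$ times the cost of the input. By Markov's inequality, the failure probability is at most $1/5+1/20=1/4$. ∎

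We can now state the main result.

**Theorem 5.2.** *Let $\mu$ be a soup of $m$ simplices in $\mathbb R^d$, let $\nu$ be a set of $n$ weighted points with the same total mass, and let $\varepsilon\in(0,1)$. One can compute a number $E$ such that, with high probability,*
$$\|\mu-\nu\|\le E\le(1+\varepsilon)\|\mu-\nu\| .$$
*The running time is $N(\varepsilon^{-1}\log N)^{O(1)}$ for $d\le3$, and $Nn^{1-3/d}(\varepsilon^{-1}\log N)^{O(1)}$ for any fixed $d>3$.*

*Proof.* Apply Lemma 5.1 to the support of $\nu$, with parameter $\varepsilon/5$. If it succeeds, then (2.1) and the triangle inequality show that $\|\mu'-\nu\|$ is within a factor of $1\pm\varepsilon/5$ of $\|\mu-\nu\|$. Approximate $\|\mu'-\nu\|$ from above within a factor of $1+\varepsilon/5$ by Lemma 2.2, and divide by $1-\varepsilon/5$. The result is in the required range, as $(1+\varepsilon/5)^2/(1-\varepsilon/5)\le1+\varepsilon$. Return the median of $O(\log N)$ independent runs. ∎

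### 5.3. One discretization for all point sets

The points need not be known in advance. Let $\operatorname{opt}_k=\min_{|X|=k}\operatorname{cost}_X(\mu)$ be the optimal $k$-median cost of the soup.

**Corollary 5.3.** *For $d\le3$, given a soup $\mu$ of $m$ simplices and an integer $k\ge1$, one can compute in $\widetilde O(m+k)$ time a discrete measure $\mu'$ such that $\|\mu-\mu'\|\le\varepsilon\operatorname{opt}_k$ with probability at least $2/3$. In that event, $\mu'$ preserves within a factor of $1\pm\varepsilon$ the EMD to every distribution with at most $k$ atoms, and the $k$-median cost of every set of $k$ centers.*

*Proof.* The second statement follows from the first by (2.1). For the first, it suffices to find a set $P$ of size $\widetilde O(m+k)$ whose expected cost is $O(\operatorname{opt}_k)$. Its cost is then $O(\operatorname{opt}_k)$ with probability $9/10$, and we apply Lemma 5.1 with parameter $c\varepsilon$. We find $P$ by the standard adaptive sampling argument [ADK09].

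Start with the set of all vertices. By Lemma 3.5 (3), applied to the optimal centers, its cost is $O(k)\operatorname{opt}_k$. In each round, let $D=\operatorname{cost}_P(\mu)$, and compute $\alpha$ by Lemma 5.1 with parameter $1/100$. Add to $P$ a sample of $s=1000k$ atoms of $\alpha$, drawn independently with probability proportional to mass times approximate distance to $P$.

Suppose that $\|\alpha-\mu\|\le D/100$, and put $D'=\operatorname{cost}_P(\alpha)\le1.01D$. Cluster the atoms of $\alpha$ around the $k$ optimal centers for $\mu$. Consider a cluster of mass $M$, whose mean distance to its center is $r$, and whose center is at distance $z$ from $P$. Its current cost is $T\le M(z+r)$.

If $z\le4r$, then $T\le5Mr$. Otherwise, the atoms within distance $2r$ of the center have mass at least $M/2$, and so their cost is at least $Mz/4\ge T/5$. Sampling one of them reduces the cost of the cluster to at most $3Mr$. They are all missed with probability at most $e^{-sT/(10D')}$. In either case, the expected new cost of the cluster is at most $5Mr+10D'/s$.

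The values $Mr$ sum to at most $\operatorname{opt}_k+D/100$. By (2.1), the expected new cost of $\mu$ is thus at most $5\operatorname{opt}_k+D/10$. If Lemma 5.1 fails, the cost does not increase. Overall, the expected cost after a round is at most $5\operatorname{opt}_k+D/2$, and $O(\log(2k))$ rounds suffice. ∎

## 6. Conclusions

In two and three dimensions, the EMD between an explicit soup and a point set can be approximated in near-linear time. This does not conflict with the Hopcroft barrier. The discretization may get the mass of any single small box wrong, and only the total effect of these errors is controlled.

For $d>3$ our bound is subquadratic but not near-linear. The only loss is the factor $\kappa$ in Lemma 4.5, which appears once the slices have more than two dimensions. Whether near-linear time is possible in every fixed dimension remains open.

It would also be interesting to handle the squared Euclidean cost, for which sampling errors are more expensive, and to find a compact representation of a near-optimal transport plan within the same time bound.
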